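\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Fragmentation of Giant Resonance Strength:\\
Exact Multifractal Dimensions of a Doorway Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strength function of a collective state damped through a self-similar
hierarchy of backgrounds is analysed exactly. Its dimensions $D_q$, $q\ge1$,
are derived for almost every realization and at every coupling. It is shown
that both regular and chaotic backgrounds produce multifractal scaling, and
that chaos strictly raises every dimension which is below one.
\end{abstract}

Random-matrix theory describes a complex spectrum on the scale of its level
spacing. The levels follow the Gaussian orthogonal ensemble (GOE) when the
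dynamics is chaotic, and Poisson statistics when it is regular \cite{mehta}.
A giant resonance involves many scales at once. It is prepared as a $1p$--$1h$
excitation and passes its strength to classes of configurations of growing
complexity and density \cite{rev}. G\'orski, Botet, Dro\.zd\.z and
P{\l}oszajczak \cite{gbdp} proposed that this decay is a quantum counterpart of
conservative self-similar fragmentation \cite{bp}. In a numerical study of
$^{40}$Ca, truncated at $2p$--$2h$ states, they saw approximate multifractal
scaling for a chaotic background and poor scaling for a regular one (see also
\cite{gd}). Aiba and Matsuo \cite{am} later found that a single class of
doorways gives scale-dependent slopes instead of power laws, and Lacroix and
Chomaz \cite{lc} modelled several scales by nested Lorentzians. For a single
background, an overlap distribution and the mean survival probability of the
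doorway are known exactly \cite{kga,ksa}. Multifractal measures are well
understood for cascades with postulated weights \cite{kp,ds}, and they arise as
spectral measures of special one-dimensional operators \cite{bbm,cn}. To our
knowledge their exponents have not been derived for a state damped by regular
or chaotic backgrounds. The difficulty is that the fragments of different
doorways overlap in energy and are statistically dependent. The present work
solves a Hamiltonian model with both features, without assuming weak coupling
or widely separated scales.

A background consists of levels $e_k$ of unit mean density on the whole axis,
and of independent real Gaussian couplings $v_k$ with mean zero and variance
$g>0$. The two cases of interest are (A) Poisson levels and (B) levels from the
bulk of the GOE. Until we compare them, we use only that the levels are
nondegenerate, stationary and mixing under energy shifts, and that
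$\operatorname{Var}\sum_k\phi(e_k)\le C\int|\phi|^2$. In case (B) this bound
expresses the boundedness of the form factor \cite{mehta}, and mixing follows
from the decay of correlations \cite{dm}. Brackets denote ensemble averages.
The letter $C$ denotes constants which do not depend on the energy resolution
or on the class index.

Eliminating the background from the Schr\"odinger equation replaces the energy
$z$ of a doorway by
\begin{equation}\label{f}
f(z)=z+\sum_k\frac{v_k^2}{e_k-z}\ .
\end{equation}
The sum is taken with a symmetric cutoff, removed in mean square. For
$\im z>0$ it has mean $i\pi g$ and variance at most $C/\im z$. For real $x$,
the function $f(z+x)-x$ has the same law as $f(z)$; we refer to this as
stationarity. Furthermore
\begin{equation}\label{W}
\im f(x+iy)=y\,W(x,y),\qquad W(x,y)=1+\sum_k\frac{v_k^2}{(e_k-x)^2+y^2}\ ,
\end{equation}
and we write $W=W(0,0)=f'(0)$. A doorway of energy $x$ has the Green function
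$1/(f(z)-x)$. It splits into lines at the roots of $f(E)=x$, one between each
two neighbouring levels, with strengths $1/f'(E)$ which add up to one. For
$\phi\ge0$,
\begin{equation}\label{palm}
\Big\langle\sum_{f(E)=x}\frac{\phi(f'(E))}{f'(E)}\Big\rangle=\av{\phi(W)}\ .
\end{equation}
Indeed, the left side does not depend on $x$. Integrating it over $0<x<1$,
changing variable to $E$ and using stationarity gives
$\int dE\,\av{\mathbf 1_{\{0<E+f(0)<1\}}\phi(W)}=\av{\phi(W)}$.

We now take independent backgrounds $j=1,2,\dots$ and give class $j$ the
spacing $\lambda^j$ and the spreading width $2\pi g\lambda^j$, where
$0<\lambda<1$ is arbitrary. Every state already present is a doorway to its own
copy of the next class. Starting from the collective state, $H_0=0$, we set
\begin{equation}\label{H}
H_j=H_{j-1}\otimes|0\rangle\langle0|+\lambda^j\,\mathbf 1\otimes\sum_k
\Big[e_{jk}|k\rangle\langle k|
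+v_{jk}\big(|k\rangle\langle0|+|0\rangle\langle k|\big)\Big],
\end{equation}
where $|0\rangle$ means that class $j$ is not excited. In the Nakajima--Zwanzig
language of \cite{gbdp}, the memory kernel of each class is diagonal and common
to all its doorways. Eliminating the classes in turn gives the Green function
of the collective state,
\begin{equation}\label{G}
G_n(z)=\frac1{F_1\circ F_2\circ\cdots\circ F_n(z)}\ ,\qquad
F_j(z)=\lambda^jf_j(z/\lambda^j)\ .
\end{equation}
This composition rule is that of comb products and monotone convolution
\cite{abo}. We denote the corresponding strength function by $\mu_n$. It
consists of lines $E_a$ with strengths $\rho_a$, and each further class splits
every line conservatively.

The limit $n\to\infty$ exists. We use the averaging principle of Aizenman and
Warzel \cite{aw}. If $\phi$ is bounded and analytic in the upper half-plane,
then $\av{\phi(f(z)-z)}$ is analytic and independent of $\re z$, hence constant.
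Letting $\im z\to\infty$ shows that it equals $\phi(i\pi g)$. Averaging over
class $n$ therefore turns $G_n(z)$ into $G_{n-1}(z+i\pi g\lambda^n)$. With
$\gamma_n=\pi g\lambda^{n+1}/(1-\lambda)$, the sequence $G_n(z+i\gamma_n)$ is a
bounded martingale, so $G_n\to G$ and $\mu_n\to\mu$ almost surely. The mean of
$\mu$ is the Lorentzian of half-width $\gamma_0$; in particular $\mu$ has total
strength one. In the same way
$T_n=\lim_{m}F_{n+1}\circ\cdots\circ F_m$ exists, $\im T_n(z)\ge\im z$, and
\begin{equation}\label{dec}
G=G_n\circ T_n\ ,\qquad \mu=\sum_a\rho_a\,\mu^{(a)}\ .
\end{equation}
The sum runs over the lines of $\mu_n$. The probability measure $\mu^{(a)}$ has
the Green function $1/(T_n(z)-E_a)$. Given the first $n$ classes, its mean is
the Lorentzian with centre $E_a$ and half-width $\gamma_n$.

Following \cite{gbdp}, let $P_i(l)$ be the strength of $\mu$ in the $i$-th box
of size $l$, and define
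\begin{equation}\label{chi}
\chi_q(l)=\sum_iP_i(l)^q\ ,\qquad
D_q=\lim_{l\to0}\frac{\ln\chi_q(l)}{(q-1)\ln l}\ .
\end{equation}
The answer is expressed through the single-background quantities
\begin{equation}\label{tau}
M_q=\av{W^{1-q}}\ ,\qquad \tau(q)=\frac{\ln M_q}{\ln\lambda}\ ,\qquad
\alpha=\max_{q\ge1}\frac{\tau(q)}q=\frac{\tau(q_c)}{q_c}\ .
\end{equation}
Here $M_q$ is finite for $q>1/2$, because
$\av{W^s}\le1+(2g)^s+\av{|v|^{2s}}\int_{-1}^1|e|^{-2s}de$ for $0<s<1/2$. The
function $\tau$ is smooth, increasing and strictly concave, with $\tau(1)=0$.
Also $\tau(q)/q\to0$ as $q\to\infty$, since $W$ comes arbitrarily close to $1$
with positive probability. Hence $q_c$ is unique, $1<q_c<\infty$, and
$\tau'(q_c)=\alpha$.

\emph{The main result is that the following hold for all $g>0$ and
$0<\lambda<1$.}

(i) \emph{With probability one, the limit (\ref{chi}) exists for all $q>1$ and}
\begin{equation}\label{main}
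D_q=\begin{cases}
\min\Big\{1,\ \dfrac{\tau(q)}{q-1}\Big\},&1<q\le q_c\ ,\\[3mm]
\min\Big\{1,\ \dfrac{q\,\alpha}{q-1}\Big\},&q\ge q_c\ .
\end{cases}
\end{equation}

(ii) \emph{If $\chi_q$ is replaced by $\av{\chi_q}$, the first line of
(\ref{main}) holds for all $q>1$.}

(iii) \emph{With probability one, for $\mu$-almost every energy, the box of
size $l=\lambda^n$ containing it has strength $l^{D_1+o(1)}$, where}
\begin{equation}\label{D1}
D_1=\min\{1,\tau'(1)\}\ ,\qquad \tau'(1)=\frac{\av{\ln W}}{\ln(1/\lambda)}\ .
\end{equation}
\emph{The strength function is singular continuous if $\tau'(1)<1$ and
absolutely continuous if $\tau'(1)>1$. Its density is bounded if $\alpha>1$.}

There are thus three regimes as $g$ increases. For $\tau'(1)<1$ the dimensions
decrease strictly from $D_1<1$ to $\alpha$. For $\alpha<1<\tau'(1)$ the strength
has a density, but its peaks make $D_q<1$ at large $q$. For $\alpha>1$ all $D_q$
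equal one. The change of form at $q_c$ is the freezing familiar from classical
cascades \cite{ds}. In the proofs it suffices to take $l=\lambda^n$, since
rescaling the boxes by a bounded factor changes $\chi_q$ by a bounded factor.
It also suffices to treat each $q$ separately, since $\chi_q$ is monotone in $q$.

We first bound $\chi_q$ from above. Put $S=-\im G/\pi$ and $S_k=-\im G_k/\pi$.
For $E$ in the $i$-th box one has $P_i(l)\le2\pi l\,S(E+il)$, so
\begin{equation}\label{box}
\chi_q(l)\le(2\pi)^q\,l^{q-1}\int S(E+il)^q\,dE\ .
\end{equation}
The idea is that $S$ can be large only if the imaginary part of the energy stays
below the level spacing through a run of classes $k,\dots,1$. Along such a run
the classes act multiplicatively.

By Harnack's inequality there is $c=c(\lambda)\ge1$ with the following property.
If $|\re w-x|\le h$ and $\lambda h\le\im w\le h$, then the values at $w$ and at
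$x+ih$ of any positive harmonic function on the half-plane differ by at most a
factor $c$. Fix $0<\delta<1$ and let $h_j=\delta\lambda^j$. For $k\ge0$ and real
$x$, put $\zeta_k=x+ih_k$ and $\zeta_{j-1}=F_j(\zeta_j)$. Let $B_k$ be the set of
$x$ for which $\im\zeta_j\le ch_j$ for all $1\le j\le k$. For $p>1$ define
\[
A_k(p)=\int_{B_k}S_k(x+ih_k)^p\,dx\ ,\qquad\text{where}\quad
S_k(x+ih_k)=\frac{\im\zeta_0}{\pi|\zeta_0|^2}\ .
\]
By stationarity the joint law of the $\zeta_j-x$ does not depend on $x$. The
integral over $x$ can therefore be done under the average, which gives
\[
\av{A_k(p)}=C\,\av{(\im\zeta_0)^{1-p}\,\mathbf 1_{\{0\in B_k\}}}\ ,
\]
with $\zeta_0$ computed at $x=0$. Since $W(x,y)$ decreases with $y$, on this
event (\ref{W}) implies
$\im\zeta_0\ge h_k\prod_{j=1}^kW_j(\re\zeta_j/\lambda^j,c\delta)$. The point
$\zeta_j$ depends only on classes $j+1,\dots,k$. Averaging successively over
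classes $1,\dots,k$ thus produces $k$ factors $\av{W(0,c\delta)^{1-p}}$, and this
factor tends to $M_p$ as $\delta\to0$. For any $\epsilon>0$ we can hence fix
$\delta$ so that
\begin{equation}\label{A}
\av{A_k(p)}\le C\lambda^{k(\tau(p)+1-p-\epsilon)}\ .
\end{equation}

Now let $z=E+i\lambda^n$ and $z_j=T_j(z)$, so that $G(z)=1/z_0$. If
$\im z_0\ge\delta$, then $S(z)\le1/(\pi\delta)$. Otherwise let $k$ be the largest
index such that $\im z_j<h_j$ for all $j\le k$, and let $\Omega_k$ be the set of
energies $E$ with this index. We have $k<n$, because $\im z_n\ge\lambda^n$.
Moreover $\im z_k\ge\im z_{k+1}\ge\lambda h_k$. Take any $x$ with
$|x-\re z_k|\le h_k$. Harnack's inequality for the functions
$\im(F_{j+1}\circ\cdots\circ F_k)$ shows that $x\in B_k$. For the function $S_k$
it gives $S(z)=S_k(z_k)\le c\,S_k(x+ih_k)$. On $\Omega_k$, therefore,
\begin{equation}\label{pt}
S(z)^p\le\frac{c^p}{2h_k}\int_{B_k}\mathbf 1_{\{|x-\re z_k|\le h_k\}}\,
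S_k(x+ih_k)^p\,dx\le C\lambda^{-k}A_k(p)\ .
\end{equation}
For fixed $x$, the function $-\im\,(T_k(z)-x)^{-1}$ is positive and has integral
$\pi$ over $E$. It is at least $\lambda/(2h_k)$ where $E\in\Omega_k$ and
$|x-\re z_k|\le h_k$, so these energies have measure at most $2\pi h_k/\lambda$.
Integrating the first inequality in (\ref{pt}) now yields
$\int_{\Omega_k}S^p\,dE\le CA_k(p)$. We combine this with the second inequality,
and use $\int S\,dE=1$ on the remaining energies. For $1<p\le q$ the result is
\begin{equation}\label{key}
\int S(E+i\lambda^n)^q\,dE\le C+C\sum_{k<n}\lambda^{-k(q/p-1)}A_k(p)^{q/p}\ ,
\end{equation}
an inequality for each individual realization.

With $p=q$, the bounds (\ref{box}), (\ref{A}) and (\ref{key}) give the upper
bound on $\av{\chi_q}$ in (ii). For (i), Markov's inequality and the
Borel--Cantelli lemma show that $A_k(p)$ itself obeys (\ref{A}) almost surely,
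with $2\epsilon$ in place of $\epsilon$ and a random constant. The $k$-th term in
(\ref{key}) is then $O(\lambda^{k[q(\tau(p)-2\epsilon)/p+1-q]})$. Hence
\[
\chi_q(l)\le l^{\,\min\{q-1,\ q\tau(p)/p\}-o(1)}\ ,
\]
and the choice $p=\min(q,q_c)$ is the upper bound in (i).

We record two consequences of (\ref{pt}) with $p=q_c$. If $\alpha>1$, the series
$\sum_k\lambda^{-k}A_k(q_c)$ has finite mean for small $\epsilon$. Then
$S(E+i\lambda^n)$ is bounded uniformly in $E$ and $n$, so $\mu$ has a bounded
density. If $\alpha<1$, we apply (\ref{pt}) to the hierarchy stopped at class
$n$, for which its proof is unchanged. With (\ref{A}) and H\"older's inequality
this gives, for $1<q\le q_c$ and any $\epsilon>0$,
\begin{equation}\label{sup}
\Big\langle\sup_{|I|=\lambda^n}\mu_n(I)^q\Big\rangle
\le C\lambda^{n(q\alpha-\epsilon)}\ ,
\end{equation}
where $I$ runs over intervals.

We next bound $\chi_q$ from below. H\"older's inequality on a bounded interval
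gives $\chi_q(l)\ge\mathrm{const}\cdot l^{q-1}$, both almost surely and in the
mean. For the other term in (\ref{main}), consider the lines of $\mu_n$ and put
\[
Z_n(q)=\sum_a\rho_a^q\ ,\qquad \av{Z_n(q)}=M_q^n\ ,
\]
the mean being given by (\ref{palm}). Call a line compact if $\mu^{(a)}$ keeps
at least half of its strength within $n^2\lambda^n$ of $E_a$. Some box then
receives at least $1/(4n^2+4)$ of it. The Lorentzian mean of $\mu^{(a)}$ shows
that a line fails to be compact with conditional probability at most $C/n^2$.
By Markov's inequality, compact lines carry at least half of $Z_n(q)$, except
with conditional probability $2C/n^2$. From (\ref{dec}) and
$(\sum x_a)^q\ge\sum x_a^q$ we then obtain
\begin{equation}\label{low}
\chi_q(\lambda^n)\ge\tfrac12(4n^2+4)^{-q}Z_n(q)\ .
\end{equation}
Averaging completes the proof of (ii). By the Borel--Cantelli lemma,
(\ref{low}) also holds almost surely for all large $n$.

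If $\alpha\ge1$, concavity of $\tau$ shows that (\ref{main}) reads $D_q=1$, and
(i) is proved. Suppose that $\alpha<1$ and $1<q<q_c$. We claim that almost surely
\begin{equation}\label{Z}
n^{-1}\log_\lambda Z_n(q)\to\tau(q)\ .
\end{equation}
The lower limit is at least $\tau(q)$ by Markov's inequality. For the upper limit
we adapt the overlap method for directed polymers \cite{csy}, with mixing in
place of independence. Write $\tau=\tau(q)$ and take $\epsilon>0$ with
$\tau+4\epsilon<q\alpha$. Consider first $N$ doorways of unit strength, at fixed
energies at least $R$ apart, all fragmented by the same classes. Let $\hat Z_n$
be the sum of $\rho_a^q$ over all their lines in generation $n$, so that
$\hat Z_0=N$. With $\omega_a=\rho_a^q/\hat Z_n$,
\begin{equation}\label{ratio}
\frac{\hat Z_{n+1}}{\hat Z_n}=\sum_a\omega_a\,s(E_a/\lambda^{n+1})\ ,\qquad
s(x)=\sum_{f_{n+1}(E)=x}f_{n+1}'(E)^{-q}\ .
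\end{equation}
The process $s$ is stationary and independent of the first $n$ classes. It takes
values in $(0,1]$ and has mean $M_q$. By mixing, its covariance $\kappa(x)$ tends
to zero as $|x|\to\infty$. Put $X_{n+1}=\log_\lambda(\hat Z_{n+1}/\hat Z_n)$.
Jensen's inequality gives $0\le-\ln s\le(q-1)\sum(\ln f')/f'$, the sum being over
the same roots. Applying it again to (\ref{ratio}) and to the squares, and using
(\ref{palm}), we bound the conditional second moment of $X_{n+1}$ by
\[
\sigma^2=(q-1)^2\av{\ln^2W}/\ln^2\lambda<\infty\ .
\]

Call generation $n$ dilute if every interval of length $\lambda^n$ has
$\omega$-weight at most $\theta$. The conditional variance of (\ref{ratio}) is
then at most $(2L+1)\theta+\sup_{|x|>L}|\kappa(x)|$ for every $L>0$. It thus
tends to zero with $\theta$, uniformly in the positions of the lines. In view of
the second-moment bound, we can fix $\theta$ so that the conditional mean of
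$X_{n+1}$ is at most $\tau+\epsilon$ whenever generation $n$ is dilute. The
conditionally centred $X_j$ sum to a martingale. By the H\'ajek--R\'enyi
inequality, it exceeds $\epsilon n+b$ for some $n$ with probability at most
$\sum_{n\ge1}\sigma^2/(\epsilon n+b)^2$, which is at most $\epsilon$ for
$b=\sigma^2/\epsilon^2$. Outside this event,
\begin{equation}\label{grow}
\hat Z_n\ge N\lambda^{b+n(\tau+2\epsilon)}
\quad\text{if generations $0,\dots,n-1$ are dilute.}
\end{equation}

To close the induction we show that, with probability at least $1-2\epsilon$,
\begin{equation}\label{dil}
\sup_{|I|=\lambda^n}\ \sum_{E_a\in I}\rho_a^q
\le\theta N\lambda^{b+n(\tau+2\epsilon)}\quad\text{for all }n\ge0\ .
\end{equation}
By (\ref{sup}) and stationarity, the left side has mean at most
$CN\lambda^{n(q\alpha-\epsilon)}$. The probability of failure at step $n$ is
therefore at most $C\theta^{-1}\lambda^{n\epsilon-b}$, whatever $N$ and $R$ are.
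Choose $n_0$ so that these probabilities sum to at most $\epsilon$ over
$n\ge n_0$. Next choose $N$ so that the right side of (\ref{dil}) is at least $2$
for $n<n_0$. If $R>3$, the left side is at most $1$ plus the total strength lying
farther than $R/3$ from its own doorway. The Lorentzian tails bound the mean of
this strength by $CN/R$. For large $R$, failure at some $n<n_0$ thus has
probability at most $\epsilon$, and (\ref{dil}) follows.

Together, (\ref{grow}) and (\ref{dil}) show by induction that all generations are
dilute. So the bound in (\ref{grow}) holds for all $n$ with probability at least
$1-3\epsilon$. We now return to the collective state. The lines of $\mu_1$ form
an unbounded set, so we can select $N$ of them at least $\lambda R$ apart. The
classes $j\ge2$ are an independent copy of the hierarchy, contracted by
$\lambda$. Hence $Z_{n+1}(q)\ge(\min\rho_a)^q\hat Z_n$, with the minimum over the
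selected lines. Letting $\epsilon\to0$ proves (\ref{Z}).

The left side of (\ref{Z}) is concave in $q$, and therefore lies below the
extension of any of its chords. Taking chords just below $q_c$, we find that for
$q\ge q_c$ its upper limit is at most
$\tau(q_c)+(q-q_c)\tau'(q_c)=q\alpha$. With (\ref{low}) this completes the proof
of (i).

It remains to finish (iii). For $1/2<q<1$ we apply
$(\sum x_a)^q\le\sum x_a^q$ to (\ref{dec}). Jensen's inequality and the
Lorentzian mean of $\mu^{(a)}$ give
\begin{equation}\label{small}
\av{\chi_q(\lambda^n)}\le CM_q^n\sum_i(1+i^2)^{-q}\le C\lambda^{n\tau(q)}\ .
\end{equation}
The boxes with $P_i>l^{D_1-\epsilon}$ have total strength at most
$l^{-(q-1)(D_1-\epsilon)}\chi_q$ for $q>1$. Those with
$P_i<l^{\tau'(1)+\epsilon}$ have total strength at most
$l^{(1-q)(\tau'(1)+\epsilon)}\chi_q$ for $q<1$. For $q$ close to $1$ both means
decay geometrically in $n$, by (ii) and (\ref{small}). The local exponent of any
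measure on the line is at most one almost everywhere, so the Borel--Cantelli
lemma gives (\ref{D1}). A local exponent strictly between $0$ and $1$ excludes
both atoms and an absolutely continuous part. If instead $\tau'(1)>1$, then
$\tau(q)>q-1$ for some $q>1$. By (\ref{A}), the right side of (\ref{key}) with
$p=q$ stays bounded in $n$, and $\mu$ has a density in $L^q$. This ends the proof.

The exponents do not depend on some details of (\ref{H}). With finitely many
$1p$--$1h$ states in $H_0$, the strength function is a finite mixture of those
above, and (i) and (ii) are unchanged. Statement (ii) also holds if each
eigenstate of $H_{j-1}$ is given an independent realization of class $j$. The
construction of $\mu$ and the lower bound are the same. For the upper bound, take
$n=1$ in (\ref{dec}). Given class $1$, the quantity $Y=S(E+il)$ is now a sum of
independent nonnegative terms $Y_a$. Writing $Y^q=\sum_aY_aY^{q-1}$ gives
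\[
\av{Y^q}\le(1+\epsilon)\sum_a\av{Y_a^q}+C\av{Y}\av{Y^{q-1}}\ .
\]
By Young's inequality the last term is at most $\epsilon\av{Y^q}+C\av Y^q$. The
conditional mean $\av Y$ is at most $1/(\pi\gamma_1)$ and has unit integral. For
$\epsilon\le1/3$, the full average $J(l)=\av{\int S(E+il)^qdE}$ therefore obeys
$J(l)\le(1+3\epsilon)\lambda^{1-q}M_qJ(l/\lambda)+C$. Iteration and (\ref{box})
give (ii).

We can now compare regular and chaotic dynamics. Kohler, Guhr and {\AA}berg
\cite{kga} computed the law of $W$ in both cases, in the limit of infinitely many
levels. Their limit is our $W$, since levels beyond a distance $\Lambda$
contribute $O(1/\Lambda)$ in the mean. In terms of $u=1/(W-1)$ and
$x=\pi^2gu/4$, their probability densities are
\begin{equation}\label{pAB}
p_A(u)=\sqrt{\frac{2g}{\pi u}}\;e^{-2gu}\ ,\qquad
p_B(u)=\sqrt{\frac{2g}{\pi u}}\;xe^{-x}\,[K_0(x)+K_1(x)]\ ,
\end{equation}
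where $K_0$ and $K_1$ are modified Bessel functions. All the dimensions thus
follow from one integral,
\begin{equation}\label{M}
M_q=\int_0^\infty\Big(\frac u{1+u}\Big)^{q-1}p_{A,B}(u)\,du\ .
\end{equation}
For example, $M_2=1-\sqrt{2\pi g}\,e^{2g}\operatorname{erfc}\sqrt{2g}$ in
case (A).

\emph{For all $g$, $\lambda$ and $q\ge1$, one has $D_q^B>D_q^A$ whenever
$D_q^A<1$.} To prove this, consider the ratio
\[
r(x)=\frac{p_B}{p_A}=x\,(K_0+K_1)\,e^{-x+8x/\pi^2}\ .
\]
From $K_0'=-K_1$ and $(xK_1)'=-xK_0$ we get
\[
\frac{d\ln r}{dx}=\frac1{x+xK_1/K_0}-2+\frac8{\pi^2}\ .
\]
The function $K_0(e^y)=\frac12\int_{-\infty}^{\infty}\exp(-e^y\cosh w)\,dw$ is
log-concave in $y$ by Pr\'ekopa's theorem, because $e^y\cosh w$ is jointly
convex. This says that $xK_1/K_0$ is nondecreasing, so $\ln r$ is strictly
concave. Since $r(0^+)=1$ and both densities are normalized, there is a point
$u_0$ such that $p_B>p_A$ below it and $p_B<p_A$ above it. Any strictly
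increasing integrable $\phi$ then satisfies
\[
\int\phi\,(p_B-p_A)\,du=\int[\phi-\phi(u_0)]\,(p_B-p_A)\,du<0\ .
\]
The choice $\phi=[u/(1+u)]^{q-1}$ gives $\tau_B(q)>\tau_A(q)$ for all $q>1$, and
$\phi=\ln[u/(1+u)]$ gives $\tau_B'(1)>\tau_A'(1)$. The claim follows, because
(\ref{main}) can be written as
$(q-1)D_q=\min\{q-1,\ q\max_{1\le p\le q}\tau(p)/p\}$.

Since $W-1$ is proportional to $g$, the equation $\tau'(1)=1$ has a unique root
$g_c$, and we have just shown that $g_c^B<g_c^A$. Between these couplings the
chaotic hierarchy gives absolutely continuous strength and the regular one
singular continuous strength, although their mean line shapes are identical. At
weak coupling the distinction disappears to leading order. Dominated convergence
in (\ref{M}) gives, in both cases and for $q>1$,
\[
\tau(q)\sim\frac{\sqrt{8g}}{\ln(1/\lambda)}\,
\frac{\Gamma(q-1/2)}{\Gamma(q-1)}\qquad(g\to0)\ .
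\]
This is the $q$-dependence which Mirlin and Evers \cite{me} found for
eigenvectors of weakly coupled critical band matrices.

The dimensions also govern the decay in time, through the relation of \cite{kpg}.
If $\mathcal P(t)$ is the survival probability of the collective state,
Parseval's identity gives
\[
\frac2T\int_0^\infty e^{-2t/T}\mathcal P(t)\,dt
=\frac{2\pi}T\int S(E+i/T)^2\,dE=T^{-D_2+o(1)}
\]
almost surely. The last step follows from (\ref{box}), (\ref{key}) and (i).

The self-similar fragmentation proposed in \cite{gbdp} is thus realized exactly
by the Hamiltonian (\ref{H}). In this model multifractality comes from the
hierarchy of scales and does not require chaos, whose effect is to make the
strength more uniform. These statements concern a hierarchy with geometrically
decreasing spacings and widths. They do not determine the slopes in the
$2p$--$2h$ calculation for $^{40}$Ca, and a finite nucleus can show such scaling
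only above the spacing of its last class. The dimensions for $q<1$ and the
spectral type at $g=g_c$ remain to be determined.

\end{document}
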